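\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title{A short proof that almost PI algebras are PI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen and Shalev showed that an associative algebra with an almost identity satisfies a polynomial identity. We give a half-page proof of their theorem, in which the identity is an explicit standard polynomial in monomials. The method also applies to Lie algebras, and yields quantitative results for matrix algebras and finite algebras.
\end{abstract}

\maketitle

Peter Neumann \cite{N} proved that a finite group in which a fixed positive proportion of all pairs commute is bounded-by-abelian-by-bounded. Such a group therefore obeys a law which depends only on that proportion. Larsen and Shalev \cite{LS1} established a principle of this kind for algebras and arbitrary polynomials, measuring the size of a set of solutions by its codimension.

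In this note we reprove their theorem using only linear algebra and the fact that a morphism with finite fibers cannot lower dimension.

Let $k$ be an algebraically closed field, of any characteristic, and let $R$ be an associative $k$-algebra, of any dimension. (If $R$ is non-unital, polynomials are taken without constant term.) For $Q\in k\langle x_1,\ldots,x_n\rangle$ we write $R_Q$ for the set of zeros of $Q$ in $R^n$. Following \cite{LS1}, we call $Q\neq 0$ a \emph{$c$-almost identity} of $R$ if there are a vector space decomposition $R^n=V_1\oplus V_2$ with $\dim V_2<\infty$ and a non-empty algebraic set $X_2\subseteq V_2$ such that
\begin{equation}
\label{almost}
V_1+X_2\subseteq R_Q,\qquad \dim X_2\ge \dim V_2-c.
\end{equation}

Given positive integers $m$ and $d$, list the $N=m^d$ monomials of degree $d$ in non-commuting variables $y_1,\ldots,y_m$ as $w_1,\ldots,w_N$, and set
$$P_{m,d}:=\sum_{\sigma\in S_N}\sgn(\sigma)\,w_{\sigma(1)}\cdots w_{\sigma(N)}.$$
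Cutting a term of this sum into blocks of length $d$ recovers $\sigma$. So there is no cancellation, and $P_{m,d}\neq 0$ over every field.

Our main result is \cite[Theorem~1]{LS1}, with the identity made explicit.

\begin{thm}
\label{main}
Let $c,d,n$ be positive integers and let $m=n(c+1)$. Then $P_{m,d}$ is an identity of every associative $k$-algebra which has a $c$-almost identity of degree $d$ in $n$ variables.
\end{thm}

The same method gives the second theorem of Larsen and Shalev \cite[Theorem~3]{LS1}, with explicit constants.

\begin{thm}
\label{matrix}
Let $Q\in k\langle x_1,\ldots,x_n\rangle$ have degree $d\ge 1$, let $R=M_s(k)$, and let $\ell=\lfloor s/(d+1)\rfloor$. Then the codimension of $R_Q$ in $R^n$ is at least
$$\frac{\ell(\ell+1)}2\ \ge\ \frac{s^2}{4(d+1)^2}-1.$$
\end{thm}

In characteristic zero, Glazer and Hendel \cite[Theorem~D]{GlH} obtained a bound of order $s^2/d^3$, together with bounds for jet schemes. Our use of weights in the proof is in the spirit of their degeneration method.

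Counting points instead of dimensions, we also obtain a counterpart of Neumann's theorem for finite algebras.

\begin{prop}
\label{finite}
Let $R$ be a finite associative algebra over a finite field $F$, let $Q\in F\langle x_1,\ldots,x_n\rangle$ have degree $d\ge 1$, and let $h$ be a positive integer. If $|R_Q|>(1-2^{-d})^h|R|^n$, then $P_{dh,d}$ is an identity of $R$.
\end{prop}

See \cite{LS2} for related results on finite and residually finite dimensional algebras, in which the constant $1-2^{-d}$ already appears, and \cite{SV} for structure theorems in the cases $Q=[x_1,x_2]$ and $Q=x_1x_2$.

Before giving the proofs, we compare our argument for Theorem~\ref{main} with that of \cite{LS1}, the only earlier one we know of. (Our description and numbering follow the arXiv version.) We keep its plan, which is to find a polynomial whose non-vanishing makes certain monomials linearly independent, and to play this independence against the codimension. In \cite{LS1} the polynomial comes from a rewriting procedure and an asymptotic count of the words avoiding a given subword. The second step rests on a density lemma and the codimension of a determinantal variety.

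For the first step we use the classical fact that an alternating polynomial vanishes on linearly dependent arguments. Bre\v{s}ar and Klep \cite[Theorem~3.1]{BK} use Capelli polynomials in the same way. For the second step, which is the main point of this note, we translate the whole $n$-tuple of arguments of $Q$ in $c+1$ directions and look only at the terms of top degree. These do not depend on the starting point, so all translates are handled at once.

\bigskip

The proof of Theorem~\ref{main} needs one lemma. It is a familiar case of the footprint bound (see \cite{GeH}).

\begin{lem}
\label{zeros}
Suppose $f_1,\ldots,f_h\in k[t_1,\ldots,t_h]$ have the form
$$f_j=t_j^d+(\text{terms of lower total degree}).$$
Then their set $T$ of common zeros in $k^h$ has at most $d^h$ elements.
\end{lem}

\begin{proof}
As a function on $T$, a monomial divisible by some $t_j^d$ is a linear combination of monomials of lower degree. By induction, the polynomial functions on $T$ are spanned by the $d^h$ monomials whose exponents are all less than $d$. Since a polynomial can take arbitrarily prescribed values on any finite set of points, $|T|\le d^h$.
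\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Q$ be a $c$-almost identity of $R$ of degree $d$, with $V_1,V_2,X_2$ as in (\ref{almost}). Write $\lambda_{i_1\ldots i_d}$ for the coefficient of $x_{i_1}\cdots x_{i_d}$ in $Q$, and rescale $Q$ so that some monomial $u$ of degree $d$ has coefficient $1$. Set $h=c+1$.

Suppose that $P_{m,d}$ is non-zero at some point of $R^m$. Split this point into $h$ blocks $\br_j=(r_{j,1},\ldots,r_{j,n})\in R^n$. As $P_{m,d}$ is multilinear and alternating in $w_1,\ldots,w_N$, the $m^d$ products $r_{j_1,i_1}\cdots r_{j_d,i_d}$ are linearly independent. For each $j$ we may therefore choose a linear functional $\alpha_j$ on $R$ which is $1$ on the product $u(\br_j)$ and $0$ on all the others.

Fix any $\ba\in R^n$. For $t\in k^h$ put $\br(t)=t_1\br_1+\cdots+t_h\br_h$. Multiplying out,
$$Q(\ba+\br(t))=\sum \lambda_{i_1\ldots i_d}\,t_{j_1}\cdots t_{j_d}\,r_{j_1,i_1}\cdots r_{j_d,i_d}+(\text{degree}<d\text{ in }t),$$
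where the sum is over all $i_1,\ldots,i_d$ and $j_1,\ldots,j_d$. Hence
\begin{equation}
\label{top}
\alpha_j\bigl(Q(\ba+\br(t))\bigr)=t_j^d+(\text{degree}<d\text{ in }t)\qquad(1\le j\le h).
\end{equation}
By Lemma~\ref{zeros}, only finitely many $t$ satisfy $\ba+\br(t)\in R_Q$.

Let $\pi\colon R^n\to V_2$ be the projection along $V_1$, and consider the morphism
$$X_2\times k^h\to V_2,\qquad (v,t)\mapsto v-\pi(\br(t)).$$
If $(v,t)$ maps to $\ba$, then $\ba+\br(t)\in V_1+v\subseteq R_Q$. Thus for given $\ba$ there are finitely many possibilities for $t$, and $t$ determines $v$. A morphism $X\to Y$ of algebraic sets with finite fibers satisfies $\dim X\le\dim Y$ (see \cite[\S4.1]{H}). So $\dim X_2+c+1\le \dim V_2$, contradicting (\ref{almost}).
\end{proof}

Only the variables occurring in $u$ need to be translated, so one may also take $m=\min(n,d)(c+1)$.

The Lie analogue given in \cite{LS1} follows in the same way. Let $m=n(c+1)$, and regard free Lie algebras as embedded in free associative algebras. Let $w_1,\ldots,w_N$ now be a basis of the space $W$ of homogeneous Lie polynomials of degree $d$ in $y_1,\ldots,y_m$, and with one further variable $z$ set
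$$P=\sum_{\sigma\in S_N}\sgn(\sigma)\,[w_{\sigma(1)},[w_{\sigma(2)},\ldots,[w_{\sigma(N)},z]\ldots]].$$
The associative terms of $P$ which end in $z$ add up to $\sum\sgn(\sigma)w_{\sigma(1)}\cdots w_{\sigma(N)}z$. This is non-zero, since multiplication embeds $W^{\otimes N}$ in the free associative algebra. If $P$ is non-zero at a point of a Lie algebra $L$, then evaluation at that point embeds $W$ in $L$. Let $u$ be an associative monomial of degree $d$ with coefficient $1$ in the (rescaled) Lie polynomial $Q$, and let $\by_j$ be the $j$th block of $n$ variables. The coefficient of $u(\by_j)$ is a linear functional on $W$, which we extend to a functional $\alpha_j$ on $L$. Then (\ref{top}) holds, and the rest of the proof is unchanged. We do not treat the Jordan analogue here.

\medskip

For Theorem~\ref{matrix} we write down the $\br_j$ and $\alpha_j$ directly. Note that Lemma~\ref{zeros} and its proof remain valid if the $t_j$ are given positive integer weights and degree is replaced by weight.

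\begin{proof}[Proof of Theorem~\ref{matrix}]
We may assume that $\ell\ge1$, and that a monomial $u$ of degree $d$ has coefficient $1$ in $Q$. The inequality in the statement then follows from $2\ell\ge\ell+1>s/(d+1)$.

Let $j$ range over the $h=\ell(\ell+1)/2$ pairs $(p,\delta)$ with $1\le p\le\delta\le\ell$. To $j$ we attach a variable $t_j$ and the path
$$p\to p+\delta\to\cdots\to p+d\delta$$
in $\{1,\ldots,s\}$, whose edges we label in order by the letters of $u$. An edge determines $\delta$ and the class of $p$ modulo $\delta$, so no two paths share an edge. Let the $i$th coordinate of $\br_j\in R^n$ be the sum of the matrix units $E_{ab}$ over the edges $a\to b$ of path $j$ labeled $x_i$. Let $\alpha_j$ send a matrix to its $(p,p+d\delta)$ entry.

Fix $\ba\in R^n$, and put $\br(t)=\sum_j t_j\br_j$ and $f_j=\alpha_j(Q(\ba+\br(t)))$. The part of $f_j$ of degree $d$ is a sum over the $d$-step walks from $p$ to $p+d\delta$ along our edges. Each walk contributes the product of the variables of its edges, times the coefficient in $Q$ of the word it spells. Path $j$ contributes $t_j^d$. Any other walk has steps $\delta_1,\ldots,\delta_d$ which sum to $d\delta$ and are not all equal, so $\delta_1^2+\cdots+\delta_d^2>d\delta^2$.

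Give $t_{(p,\delta)}$ the weight $K-\delta^2$, where $K=d\ell^2+1$. Then the other walks contribute terms of lower weight than $t_j^d$. The terms of degree less than $d$ have weight at most $(d-1)K<d(K-\delta^2)$. By Lemma~\ref{zeros}, only finitely many $t$ satisfy $\ba+\br(t)\in R_Q$. So the morphism $R_Q\times k^h\to R^n$ given by $(v,t)\mapsto v-\br(t)$ has finite fibers, and $\dim R_Q+h\le ns^2$.
\end{proof}

Over a field with at most $d$ elements the bound $d^h$ says nothing. For Proposition~\ref{finite} we therefore translate each letter of $u$ separately.

\begin{proof}[Proof of Proposition~\ref{finite}]
Let $q=|F|$, and assume that $u=x_{i_1}\cdots x_{i_d}$ has coefficient $1$ in $Q$. Suppose that $P_{dh,d}$ is non-zero at elements $r_{j,l}\in R$, where $1\le j\le h$ and $1\le l\le d$. Their products of length $d$ are linearly independent, so there is a functional $\alpha_j$ which is $1$ on $r_{j,1}\cdots r_{j,d}$ and $0$ on the other products. Let $\br_{j,l}\in R^n$ have $r_{j,l}$ in position $i_l$ and $0$ elsewhere, and put $\br(t)=\sum t_{j,l}\br_{j,l}$. For every $\ba\in R^n$,
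$$\alpha_j\bigl(Q(\ba+\br(t))\bigr)=t_{j,1}\cdots t_{j,d}+(\text{degree}<d\text{ in }t).$$

Let $T=\{t\in F^{dh}\mid \ba+\br(t)\in R_Q\}$. We argue as in Lemma~\ref{zeros}, using also $t_{j,l}^q=t_{j,l}$. The $F$-valued functions on $T$ are spanned by the monomials which have all exponents less than $q$ and are divisible by none of the products $t_{j,1}\cdots t_{j,d}$. Hence
$$|T|\le\bigl(q^d-(q-1)^d\bigr)^h\le(1-2^{-d})^hq^{dh}.$$
As $\ba$ ranges over $R^n$, the numbers $|T|$ add up to $q^{dh}|R_Q|$. This gives $|R_Q|\le(1-2^{-d})^h|R|^n$, contrary to hypothesis.
\end{proof}

\begin{thebibliography}{GeH}

\bibitem[BK]{BK} Bre\v{s}ar, Matej; Klep, Igor: A local-global principle for linear dependence of noncommutative polynomials, {\it Israel J. Math.} {\bf 193} (2013), 71--82; arXiv:1103.1884.

\bibitem[GeH]{GeH} Geil, Olav; H{\o}holdt, Tom: Footprints or generalized Bezout's theorem, {\it IEEE Trans. Inform. Theory} {\bf 46} (2000), 635--641.

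\bibitem[GlH]{GlH} Glazer, Itay; Hendel, Yotam I.: On singularity properties of word maps and applications to probabilistic Waring type problems, arXiv:1912.12556.

\bibitem[H]{H} Humphreys, James E.: Linear algebraic groups. Graduate Texts in Mathematics, 21. Springer-Verlag, New York, 1975.

\bibitem[LS1]{LS1} Larsen, Michael; Shalev, Aner: Almost PI algebras are PI, {\it Proc. Amer. Math. Soc.} {\bf 150} (2022), 1369--1379; arXiv:1910.05764.

\bibitem[LS2]{LS2} Larsen, Michael; Shalev, Aner: Residually finite dimensional algebras and polynomial almost identities, {\it J. Algebra Appl.} {\bf 21} (2022), 2250038; arXiv:2005.11594.

\bibitem[N]{N} Neumann, Peter M.: Two combinatorial problems in group theory, {\it Bull. London Math. Soc.} {\bf 21} (1989), 456--458.

\bibitem[SV]{SV} Shumyatsky, Pavel; Vannacci, Matteo: Commuting and product-zero probability in finite rings, arXiv:2307.12633.

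\end{thebibliography}
\end{document}
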